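# Two-part MDL for arbitrary processes: sharp finite-sample bounds and universality

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-part MDL predicts with the single model that best compresses the data. Hutter proved that it converges in total variation on any countable class containing the source. The known general error bounds, however, are exponential in the description length of the source, whereas those for Bayes mixtures are linear.

We show that the exponential gap comes from the choice of code. Every code can be replaced by a fixed code of comparable length for which the cumulative error of MDL is at most quadratic in the resolvability. This holds for every source, inside or outside the class, and for any schedule of forecast horizons. We prove that the square is optimal for fixed codes, and that codes depending on the sample size achieve a linear bound.

We then remove countability. On any class of processes over a finite alphabet, MDL with sample-size-dependent codes is consistent in time average whenever any predictor is. We also settle a question of Ryabko on Bayes mixtures.

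## 1. Introduction

### 1.1 Setting

A *source* $P$ is a process on an alphabet $\mathcal X$, given by conditional densities with respect to a fixed σ-finite measure. We write $P(x)$ for the density of a finite history $x$. For finite $\mathcal X$ we use counting measure. No independence, stationarity or ergodicity is assumed.

Forecasts of the next $h$ symbols are compared in squared Hellinger distance,
$$H_h^2(P,Q\mid x)=1-\int_{\mathcal X^h}\sqrt{P(z\mid x)\,Q(z\mid x)}\,dz .$$
The squared total variation distance is at most $2H_h^2$. We write $D_n(P\|Q)$ for the Kullback–Leibler divergence on the first $n$ symbols. The letter $C$ denotes absolute constants, and $\delta\in(0,1)$.

Let $Q_1,Q_2,\dots$ be a finite or countable family of sources. A *code* is a sequence $k=(k_i)$ with $\sum_i e^{-k_i}\le1$. MDL with code $L$ selects
$$I(x)=\arg\min_i\{L_i-\ln Q_i(x)\},$$
breaking ties by index, and predicts with $Q_{I(x)}(\cdot\mid x)$. Its cumulative loss under $P$ is
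$$\Lambda_n=\sum_{t=0}^{n-1}H_1^2\big(P,Q_{I(x_{1:t})}\mid x_{1:t}\big).$$

The benchmark is a pathwise form of Barron and Cover's index of resolvability:
$$r_n=\inf_a\Big\{k_a+\ln^+\frac{P(x_{1:n})}{Q_a(x_{1:n})}\Big\}.$$
If $P=Q_a$, then $r_n\le k_a$. In general $\mathbb E_P\,r_n\le\inf_a\{k_a+D_n(P\|Q_a)\}+1$, because
$$\mathbb E_P\ln^+\frac{P(x_{1:n})}{Q(x_{1:n})}\le D_n(P\|Q)+1. \tag{1}$$

### 1.2 Previous results

**Countable classes.** Suppose $P=Q_a$.

- The Bayes mixture has expected total loss $O(k_a)$ (Solomonoff [14]).
- For MDL with code $k$, Poland and Hutter [10] proved the bound $O(e^{k_a})$. It is sharp even for Bernoulli classes [11]. They asked for which classes MDL is comparable to Bayes, and gave sufficient conditions in the Bernoulli case.
- Hutter [3] proved almost sure convergence of MDL in total variation, without a rate. He called countability the severest restriction of that result.
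- Milovanov [7] and Li, Mao, Teng and Yang [6] studied the penalties $\lambda k$. The bound in [6] holds for all $\lambda\ge1$ and is again of order $e^{k_a}$.
- Poland [9] gave loss bounds for a different rule, which samples a model from the posterior at each step.

**Uncountable or misspecified classes.** For i.i.d. data, the risk of MDL is bounded by the index of resolvability (Barron and Cover [1], Zhang [15]). For dependent data that argument controls the fit on the sample already seen, not the forecasts.

For arbitrary classes of processes, Ryabko [12, 13] proved that *Bayes mixtures* are universal. Some mixture over the class matches any given predictor up to $8\log n+O(\log\log n)$ in divergence. He asked whether the $\log n$ term is necessary.

### 1.3 New results

A *schedule* is a measurable map $h$ from histories to positive integers. It defines forecast times $t_0=0$ and $t_{j+1}=t_j+h(x_{1:t_j})$, and losses
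$$\ell_j=H^2_{t_{j+1}-t_j}\big(P,Q_{I(x_{1:t_j})}\mid x_{1:t_j}\big).$$
The schedule may depend on $P$ and on the code. For $h\equiv1$ we have $\sum_{j<n}\ell_j=\Lambda_n$.

**Theorem 1 (one fixed code).** For every family $(Q_i)$ and every code $k$ there is a code $L$, with $2k_i\le L_i\le9k_i+8$, that has the following property. For every source $P$, every schedule and every $\delta$, with $P$-probability at least $1-\delta$,
$$\sum_{j<J}\ell_j\le C\big(1+r_{t_J}+\ln\tfrac1\delta\big)^2\qquad\text{for all }J .$$

By the lower bound in [11], some change of code is necessary. Ours is obtained by adding independent noise to the lengths $6k_i$, once and for all. The law of the noise does not depend on the models.

For this code we obtain a finite-sample form of Hutter's theorem. Call a time $t$ *$\varepsilon$-bad* if the forecasts of $P$ and MDL for the entire infinite future differ by more than $\varepsilon$ in total variation. For such $t$, let $h_t<\infty$ be the least horizon on which they already differ by more than $\varepsilon$. The number of bad times cannot be bounded in terms of code lengths [3, §2], but the number of bad episodes can.

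**Corollary 2.** Use the code of Theorem 1 and let $P=Q_a$.

1. For every $h\ge1$, $\ \mathbb E\sum_{t\ge0}H_h^2(P,Q_{I(x_{1:t})}\mid x_{1:t})\le Ch(1+k_a)^2$.
2. With probability at least $1-\delta$, the $\varepsilon$-bad times are covered by at most $C\varepsilon^{-2}(1+k_a+\ln\frac1\delta)^2$ intervals of the form $[t,t+h_t)$.

**Theorem 3 (the square is necessary).** For each integer $d\ge4$ there are $N=4^d$ binary sources such that, for every choice of real numbers $L_1,\dots,L_N$, some index $p$ satisfies both of the following.

1. Under $P=Q_p$, we have $\Lambda_\infty\ge d^2/250$ with probability at least $e^{-Cd}$.
2. Under some source $P\le e^{Cd}Q_p$, we have $\Lambda_\infty\ge d^2/250$ with probability at least $1/2$.

With $k_i=\ln N$, both cases have $r_n=O(d)$, and the confidence term is also $O(d)$. So no function $o(u^2)$ can replace $u^2$ in Theorem 1, whatever fixed code is used.

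In statistical MDL the code may depend on the sample size, as in [1]. A *size-dependent code* is a sequence of codes $L^{(t)}$, fixed before any data are seen, where $L^{(t)}$ is used on histories of length $t$. This freedom removes the square.

**Theorem 4 (a Barron–Cover theorem for arbitrary processes).** For every $(Q_i)$ and $k$ there is a size-dependent code, with $2k_i\le L_i^{(t)}\le9k_i+8$, that has the following property. For every source $P$ and every $\delta$, with probability at least $1-\delta$,
$$\Lambda_n\le27\,r_n+12\ln\tfrac2\delta\qquad\text{for all }n.$$
Moreover, $\mathbb E_P\Lambda_n\le\inf_a\{27k_a+11D_n(P\|Q_a)\}+21$.

In the remaining results, $\mathcal X$ is finite and $\mathcal C$ is an **arbitrary** nonempty set of sources. The source $\rho$ is an arbitrary competing predictor. The function $g\ge0$ is nondecreasing and unbounded, and may grow as slowly as we like.

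**Theorem 5 (universality of MDL).** Given $\mathcal C$, $\rho$ and $g$, there is a countable family in $\mathcal C$ with the following properties.

1. For a suitable size-dependent code, all $P\in\mathcal C$ and all $n$,
$$\mathbb E_P\Lambda_n\le C\big(1+D_n(P\|\rho)+g(n)\big).$$
2. For a suitable fixed code, all $P\in\mathcal C$ and all $\delta$, with probability at least $1-\delta$,
$$\Lambda_n\le C\Big(1+\ln^+\frac{P(x_{1:n})}{\rho(x_{1:n})}+g(n)+\ln\tfrac1\delta\Big)^2\qquad\text{for all }n.$$

Call a predictor *consistent on $\mathcal C$* if its expected cumulative one-step squared Hellinger loss is $o(n)$ under every $P\in\mathcal C$.

**Corollary 6.** If any predictor is consistent on $\mathcal C$, then so is two-part MDL over some countable family in $\mathcal C$, with some size-dependent code.

The last theorem answers Ryabko's question: the $\log n$ term is not necessary.

**Theorem 7.** Given $\mathcal C$, $\rho$ and $g$, there is a countable mixture $\nu$ of members of $\mathcal C$ with
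$$D_n(P\|\nu)\le D_n(P\|\rho)+g(n)+4\qquad\text{for all }P\in\mathcal C\text{ and all }n.$$

This is optimal, since Ryabko showed that a bounded excess is in general impossible [13, Theorem 2].

**Method.** MDL can fail badly when many models are nearly tied, because it may try them one after another. We bound its loss by the resolvability times the number of near-ties. The main step is to show that one perturbation of the code keeps this number small at all times and under all sources.

Several ingredients are borrowed. Perturbing a maximizer is the idea behind follow-the-perturbed-leader [5] and perturb-and-MAP [8]. Fractional powers of likelihood ratios are standard in [1, 15]. Lemma 12 is a weak form of results on stable committees [2, 4].

## 2. Tools

Ville's inequality says that a nonnegative supermartingale starting at $Z_0>0$ ever exceeds $Z_0/\delta$ with probability at most $\delta$. We combine it with the following fact, which holds because $(1-b)e^b\le1$.

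**Drift fact.** Suppose $Z_j\ge0$ and $b_j\in[0,1]$ are adapted and $\mathbb E[Z_{j+1}\mid\mathcal F_j]\le(1-b_j)Z_j$. Then $Z_J\exp(\sum_{j<J}b_j)$ is a supermartingale.

The next lemma passes from the countably many $Q_a$ to all sources.

**Lemma 8.** Let $F_{a,n}$ be functions of $x_{1:n}$, let $F_a=\sup_nF_{a,n}$, and let $c_a>0$. Suppose $\sum_ac_a\mathbb E_{Q_a}e^{F_a}\le\Gamma$. Then for every source $P$, with $P$-probability at least $1-\delta$,
$$F_{a,n}\le\ln\frac{P(x_{1:n})}{Q_a(x_{1:n})}+\ln\frac{\Gamma}{c_a\delta}\qquad\text{for all }a,n.$$

*Proof.* The measure $d\mu=\sum_ac_ae^{F_a}\,dQ_a$ has mass at most $\Gamma$. Its marginal densities satisfy $\mu(x_{1:n})\ge c_ae^{F_{a,n}}Q_a(x_{1:n})$. Apply Ville's inequality to the $P$-supermartingale $\mu(x_{1:n})/P(x_{1:n})$. ∎

### The random code

Put $q_i=e^{-k_i}$. Let $E_i$ be independent exponential variables of mean 1, and set
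$$L_i=6k_i+4\ln(4E_i).$$
Let $G$ be the event that $q_i/4\le E_i\le\ln(4/q_i)$ for all $i$. A union bound gives $\Pr(G)\ge1/2$. On $G$ we have
$$2k_i\le L_i\le6k_i+4\ln(4k_i+6)\le9k_i+8. \tag{2}$$
A *random code* is $L$ conditioned on $G$. Expectation over it is written $\mathbb E_L$.

Almost every history $x$, under any source, satisfies $\sum_iq_iQ_i(x)<\infty$. We consider only such histories. For them the sums below converge and the MDL minimum is attained. Define
$$s_i(x)=q_i^{3/2}Q_i(x)^{1/4},\qquad v_i(x)=\big(e^{-L_i}Q_i(x)\big)^{1/4}=\frac{s_i(x)}{4E_i}.$$
MDL maximizes $v_i(x)$. The *effective number of near-ties* is
$$M(x)=\frac{\sum_iv_i(x)^2}{\max_iv_i(x)^2},$$
with $M(x)=1$ if all $v_i(x)$ vanish.

**Lemma 9.** Fix $x$ with $S=\sum_is_i(x)>0$. For a random code,
$$\Pr(I(x)=i)\le\frac{2s_i(x)}S,\qquad\mathbb E_L\,(3/2)^{M(x)}\le6 .$$

*Proof.* Conditioning on $G$ at most doubles the expectation of a nonnegative variable. We therefore work without conditioning, and we discard indices with $s_i=0$.

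The variables $T_i=E_i/s_i$ are independent exponentials with rates $s_i$. Their minimum $T$ is exponential with rate $S$, and it is attained at $i$ with probability $s_i/S$. This gives the first claim.

Given $I=i$ and $T=t$, the variables $T_j-t$ for $j\ne i$ are independent exponentials with rates $s_j$. Also $M=1+\sum_{j\ne i}(t/T_j)^2$. Under this conditioning,
$$\mathbb E\,(t/T_j)^2\le s_j\int_0^\infty\frac{t^2\,du}{(t+u)^2}=s_jt .$$
Since $(3/2)^y\le1+y/2$ on $[0,1]$, the conditional expectation of $(3/2)^M$ is at most $\frac32e^{St/2}$. Finally $\mathbb E\,e^{ST/2}=2$, so the unconditioned expectation is at most 3. ∎

## 3. One fixed code

Lemma 9 concerns a single history. The next lemma extends it to all times at once. The point is that, along a path, the vector of likelihood ratios visits only a limited number of essentially different positions.

**Lemma 10.** Let $M^*=\sup_tM(x_{1:t})$. For every $a$,
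$$\mathbb E_L\,\mathbb E_{Q_a}\,e^{M^*/25}\le e^{5k_a+8}.$$

*Proof.* Under $Q_a$, each $R_i(t)=Q_i(x_{1:t})/Q_a(x_{1:t})$ is a nonnegative supermartingale that starts at 1 and is absorbed at 0. Define vectors in $\ell^2$ by
$$Y(t)=\big(q_i^{1/2}R_i(t)^{1/4}\big)_i,\qquad u(t)=\big(e^{-L_i/4}R_i(t)^{1/4}\big)_i .$$
Then $M(x_{1:t})=\|u(t)\|_2^2/\|u(t)\|_\infty^2$. Put $\varepsilon=\frac12e^{-(9k_a+8)/4}$. By (2) and $R_a\equiv1$,
$$\|u(t)-u(t')\|_2\le\|Y(t)-Y(t')\|_2,\qquad\|u(t)\|_\infty\ge2\varepsilon. \tag{3}$$

Define *checkpoints* by $\sigma_0=0$ and
$$\sigma_{j+1}=\inf\{t>\sigma_j:\ \|Y(t)-Y(\sigma_j)\|_2>\varepsilon\}.$$
They do not depend on $L$.

We first count the checkpoints. If $z\ge0$ and $\mathbb Ez\le1$, then
$$\mathbb E(1-z^{1/4})^2\le\mathbb E(1-z^{1/2})^2\le2(1-\mathbb Ez^{1/2}).$$
Let $\sigma\le\tau$ be bounded stopping times. Apply this inequality conditionally on $\mathcal F_\sigma$ to $z=R_i(\tau)/R_i(\sigma)$, on the event $R_i(\sigma)>0$. It gives
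$$\mathbb E\big(R_i(\tau)^{1/4}-R_i(\sigma)^{1/4}\big)^2\le2\,\mathbb E\big(R_i(\sigma)^{1/2}-R_i(\tau)^{1/2}\big).$$
Take $\sigma=\sigma_j\wedge n$ and $\tau=\sigma_{j+1}\wedge n$, multiply by $q_i$, and sum over $i$ and $j$. The right side telescopes to at most 2. Each checkpoint in $(0,n]$ contributes at least $\varepsilon^2$ to the sum on the left. Letting $n\to\infty$, the expected number of finite checkpoints is at most $1+2/\varepsilon^2$.

For $\sigma_j\le t<\sigma_{j+1}$, (3) gives
$$\sqrt{M(x_{1:t})}\le\frac{\|u(\sigma_j)\|_2+\varepsilon}{\|u(\sigma_j)\|_\infty-\varepsilon}\le3\sqrt{M(x_{1:\sigma_j})}.$$
Since $\frac19\ln\frac32>\frac1{25}$, it follows that
$$e^{M^*/25}\le\sum_{j:\,\sigma_j<\infty}(3/2)^{M(x_{1:\sigma_j})}.$$
Fix the path and apply Lemma 9 at each checkpoint. Averaging over the path gives
$$\mathbb E_L\mathbb E_{Q_a}e^{M^*/25}\le6(1+2/\varepsilon^2)\le54\,e^{4.5k_a+4}\le e^{5k_a+8}.\qquad∎$$

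**Proof of Theorem 1.** Set
$$\Gamma(L)=\sum_ae^{-6k_a-8}\,\mathbb E_{Q_a}e^{M^*/25}.$$
Lemma 10 gives $\mathbb E_L\Gamma(L)\le1$. Fix a code satisfying (2) and $\Gamma(L)\le1$. This choice does not involve $P$, $\delta$ or the schedule.

By Lemma 8, with $P$-probability at least $1-\delta/2$,
$$\max_{t\le n}M(x_{1:t})\le25\big(6r_n+8+\ln\tfrac2\delta\big)\qquad\text{for all }n. \tag{4}$$

Now define
$$Z_j=\sum_i\Big(\frac{e^{-L_i}Q_i(x_{1:t_j})}{P(x_{1:t_j})}\Big)^{1/2}.$$
By (2), $Z_0\le1$. Between $t_j$ and $t_{j+1}$, the $i$-th term is multiplied in conditional $P$-expectation by $1-H^2_{t_{j+1}-t_j}(P,Q_i\mid x_{1:t_j})$, which is at most 1. The term selected by MDL equals $Z_j/M(x_{1:t_j})$. Therefore
$$\mathbb E_P[Z_{j+1}\mid\mathcal F_{t_j}]\le\Big(1-\frac{\ell_j}{M(x_{1:t_j})}\Big)Z_j .$$

By the drift fact and Ville's inequality, with probability at least $1-\delta/2$, for all $J$,
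$$\sum_{j<J}\frac{\ell_j}{M(x_{1:t_j})}\le\ln\tfrac2\delta-\ln Z_J\le\ln\tfrac2\delta+4.5\,r_{t_J}+4. \tag{5}$$
The second inequality bounds $Z_J$ below by any one of its terms and uses (2). Multiplying (4), at $n=t_J$, by (5) proves the theorem. ∎

By Markov's inequality, $\Gamma(L)\le1/\eta$ with probability at least $1-\eta$. So a single random draw of the code works with that probability, for all sources at once, if $\ln\frac1\delta$ is replaced by $\ln\frac1{\delta\eta}$.

**Proof of Corollary 2.** Here $r_n\le k_a$. Integrating the tail bound gives $\mathbb E\sum_j\ell_j\le C(1+k_a)^2$ for every schedule.

For part 1, sum over the $h$ schedules whose forecast times are $0,s,s+h,s+2h,\dots$, for $1\le s\le h$.

For part 2, first note that $h_t$ is finite, since total variation on the infinite future is the supremum of its values on finite horizons. Use the schedule with horizon $h_t$ at bad times and horizon 1 at other times. Every bad time lies in an interval $[t_j,t_{j+1})$ with $t_j$ bad. Each such interval has $\ell_j\ge\varepsilon^2/2$, so Theorem 1 bounds their number. ∎

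## 4. The lower bound

We construct a class in which an initial header of $O(d)$ bits can bring $m$ models into a near-tie. All of them lead the true source by about $A/4$ nats, where $mA\ge d^2/6$. They then take turns misleading MDL.

The difficulty is that the class is fixed before the code, so a suitable short header must exist for every code.

### Patterns

Index the models by $\mathbb Z_N$, and write $B(l,i)=\{i,\dots,i+2^l-1\}$. A *pattern* is a tuple $(p,l,i,m,A_1,\dots,A_m)$. Here $p,i\in\mathbb Z_N$, the other entries are integers with $1\le l,m\le d$ and $d\le A_j\le d^2$, and
$$\sum_{j<m}|A_{j+1}-A_j|\le2d^2/m. \tag{6}$$
Its *blocks* are $B_j=B(l,i+(j-1)2^l)$ for $j\le m$. They are disjoint because $d2^d\le N$.

There are at most $e^{Cd}$ patterns. Indeed, (6) and Cauchy–Schwarz give $\sum_{j<m}|A_{j+1}-A_j|^{1/2}\le\sqrt2\,d$. Since $\sum_{z\in\mathbb Z}e^{-\sqrt{|z|}}\le5$, there are at most $e^{\sqrt2d}5^d$ difference sequences for each $m$. The entries $p,l,i,m,A_1$ take at most $N^2d^4$ values.

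**Lemma 11.** For every $\varphi:\mathbb Z_N\to\{d,\dots,d^2\}$ there are $l,i,m$ as above such that the numbers $A_j=\max_{B_j}\varphi$ satisfy (6) and $m\min_jA_j\ge d^2/6$. Moreover, if $m\ge2$, then every $A_j<d^2$.

*Proof.* Let $U_l(i)=d^2/\max_{B(l,i)}\varphi$, which lies in $[1,d]$. Then
$$U_{l+1}(i)=\min\{U_l(i),U_l(i+2^l)\}.$$
Averaging the identity $|y-y'|=y+y'-2\min(y,y')$ over $i\in\mathbb Z_N$ gives
$$\operatorname{avg}_i|U_l(i)-U_l(i+2^l)|=2\big(\operatorname{avg}U_l-\operatorname{avg}U_{l+1}\big).$$
Over $l=1,\dots,d$ the right sides sum to at most $2d$. So for some $l$ the left side is at most 2. The same then holds for the average over some orbit of $i\mapsto i+2^l$.

Go around this orbit repeatedly. The partial sums of the terms $|U_l(i)-U_l(i+2^l)|-2$ attain a maximum, because their sum over a period is at most 0. Start just after this maximum. We obtain an $i$ such that the numbers $V_j=U_l(i+(j-1)2^l)$ satisfy
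$$\sum_{j\le s}|V_{j+1}-V_j|\le2s\qquad\text{for all }s.$$

Put $V=V_1$ and $m=\lceil V/4\rceil$, so that $m\le V\le d$. The total variation of $V_1,\dots,V_m$ is at most $2(m-1)<V/2$. Hence these numbers lie in $[V/2,3V/2]$.

Since $A_j=d^2/V_j$, we get $mA_j\ge d^2/6$ and
$$\sum_{j<m}|A_{j+1}-A_j|\le\frac{4d^2}{V^2}\cdot\frac V2\le\frac{2d^2}m .$$
If $m\ge2$, then $V>4$, so $V_j>2$ and $A_j<d^2$. ∎

### Proof of Theorem 3

**The class.** Assign distinct binary headers of a common length to the patterns, and keep one spare header of that length. Let $\gamma$ be $e^{-d/4}$ divided by the number of patterns, so that $\gamma\ge e^{-Cd}$.

For a given pattern, put $A=\min_jA_j$. Model $s$ emits the header of this pattern with probability
$$\begin{cases}\gamma&\text{if }s=p,\\ \gamma\,e^{(A-A_j+d)/4}&\text{if }s\in B_j\setminus\{p\},\\ 0&\text{otherwise.}\end{cases}$$
For each $s$ these probabilities sum to at most 1. The remaining mass goes to the spare header, after which the model is arbitrary.

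After a pattern's header, the data come in *turns* of two bits. The blocks $B_1,\dots,B_m$ are *active* in cyclic order, for one turn each, and $m$ turns form a *round*.

- Model $p$, and every model outside the active block, emits a fair bit followed by 0.
- Every other model emits 1 as its first bit with probability $3/4$. After a first bit 0, it emits 0. After a first bit 1, it emits 0 with probability $1/3$.

Under $Q_p$ each turn is 00 or 10. In both cases, the likelihood ratio of an active model to $Q_p$ is multiplied by exactly $1/2$ over the turn. Midway through a turn 10, it has been multiplied by $3/2$.

**The pattern for a given code.** Let $p$ maximize $L_p$, and set
$$\varphi(s)=\min\{d^2,\ d+\lfloor4(L_p-L_s)\rfloor\}.$$
Take the pattern given by this $p$ and Lemma 11. Let $s_j$ minimize $L$ on $B_j\setminus\{p\}$. Since $|B_j|\ge2$ and $\varphi(p)=d$ is the smallest possible value, $\varphi(s_j)=A_j$.

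Call $L_p-L_s+\ln(Q_s(x)/Q_p(x))$ the *lead* of model $s$. MDL selects a model of greatest lead. After the header, only $p$ and the members of the blocks have positive likelihood. The greatest lead in $B_j\setminus\{p\}$ is that of $s_j$, namely
$$A/4+\theta_j,\qquad\theta_j=L_p-L_{s_j}-(A_j-d)/4\ge0 .$$
If $m\ge2$, then $A_j<d^2$, and hence $\theta_j<1/4$.

**The loss.** Consider the turn of $B_j$ after $u$ complete rounds, where $u<\lfloor A/4\rfloor$. Suppose its first bit is 1. The lead of $s_j$ is then at least
$$A/4-u\ln2+\ln\tfrac32>0 .$$
Every model other than $p$ in another block has lead less than $A/4-u\ln2+\frac14$. Since $\ln\frac32>\frac14$, MDL selects a member of $B_j\setminus\{p\}$. Its loss on the next bit is $1-3^{-1/2}$.

There are $m\lfloor A/4\rfloor\ge mA/8\ge d^2/48$ such turns. Given the header, with $Q_p$-probability at least $1/2$, at least half of them start with 1. In that case
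$$\Lambda_\infty\ge(1-3^{-1/2})\,d^2/96\ge d^2/250 .$$
The header has $Q_p$-probability $\gamma$, which proves part 1. For part 2, let $P$ be $Q_p$ conditioned on the header. ∎

## 5. Size-dependent codes

**Proof of Theorem 4.** Let $L^{(0)},L^{(1)},\dots$ be independent random codes. Fix $a$, work under $Q_a$, and put
$$S_t=\sum_i\frac{s_i(x_{1:t})}{Q_a(x_{1:t})^{1/4}},\qquad b_t=\frac{\sum_is_i(x_{1:t})\,H_1^2(Q_a,Q_i\mid x_{1:t})}{\sum_is_i(x_{1:t})}.$$

A one-step likelihood ratio $z$, between distributions at squared Hellinger distance $H^2$, satisfies
$$\mathbb Ez^{1/4}\le(\mathbb Ez^{1/2})^{1/2}\le1-H^2/2.$$
Hence $\mathbb E[S_{t+1}\mid\mathcal F_t]\le(1-b_t/2)S_t$. Also $S_0\le1$ and $S_t\ge q_a^{3/2}$. The drift fact and monotone convergence give
$$\mathbb E_{Q_a}\exp\Big(\tfrac12\sum_tb_t\Big)\le e^{3k_a/2}. \tag{7}$$

Let $\ell_t^a=H_1^2(Q_a,Q_{I(x_{1:t})}\mid x_{1:t})$. For a fixed path, these variables are independent and lie in $[0,1]$. Lemma 9 gives $\mathbb E_L\ell_t^a\le2b_t$. Thus
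$$\mathbb E_L\,e^{\ell_t^a/5}\le1+2(e^{1/5}-1)b_t\le e^{b_t/2}.$$
Together with (7), this yields
$$\mathbb E_L\sum_ae^{-5k_a/2}\,\mathbb E_{Q_a}\exp\Big(\tfrac15\sum_t\ell_t^a\Big)\le1 .$$
Fix a sequence of codes for which the sum over $a$ is at most 1.

Now let $P$ be any source, and write $\Delta_{a,n}=\ln(P(x_{1:n})/Q_a(x_{1:n}))$. By Lemma 8, with probability at least $1-\delta/2$, for all $a$ and $n$,
$$\sum_{t<n}\ell_t^a\le5\big(\tfrac52k_a+\Delta_{a,n}+\ln\tfrac2\delta\big).$$

By the drift fact,
$$\sum_aq_a\exp\Big(-\tfrac12\Delta_{a,n}+\sum_{t<n}H_1^2(P,Q_a\mid x_{1:t})\Big)$$
is a $P$-supermartingale that starts at a value at most 1. So with probability at least $1-\delta/2$, for all $a$ and $n$,
$$\sum_{t<n}H_1^2(P,Q_a\mid x_{1:t})\le k_a+\tfrac12\Delta_{a,n}+\ln\tfrac2\delta .$$

The triangle inequality gives $H^2(P,Q_I)\le2H^2(P,Q_a)+2H^2(Q_a,Q_I)$. Therefore, with probability at least $1-\delta$,
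$$\Lambda_n\le27k_a+11\Delta_{a,n}+12\ln\tfrac2\delta\qquad\text{for all }a,n .$$
This proves the first claim. Integrating the tail proves the second, since $12(1+\ln2)<21$. ∎

**Remark.** The bound $\mathbb E_L\ell_t^a\le2b_t$ does not need independence across times. By (7) and Jensen's inequality, a single fixed random code therefore satisfies
$$\mathbb E_L\,\mathbb E_{Q_a}\Lambda_\infty\le6k_a\qquad\text{for each }a. \tag{8}$$

## 6. Arbitrary classes

We need a countable family in $\mathcal C$ for which $r_n$ is small under every $P\in\mathcal C$. Building a separate cover for each $n$ would cost $\ln n$. We avoid this cost with the following lemma. Stronger versions appear in [2, 4], and the short proof uses their minimax idea.

**Lemma 12.** Let $(\Omega,\rho)$ be a finite probability space, let $\mathcal G$ be a finite nonempty set of real functions on $\Omega$, and let $m\ge1$ be an integer. There is a nonempty $W\subseteq\mathcal G$ with $|W|\le m^2$ such that
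$$\rho\big(f>\max_{w\in W}w\big)\le3/m\qquad\text{for every }f\in\mathcal G .$$

*Proof.* Draw $f,w_1,\dots,w_m$ independently from any one distribution on $\mathcal G$. By symmetry, at each $\omega$ the probability that $f(\omega)>\max_iw_i(\omega)$ is at most $1/m$. By the minimax theorem, there is therefore a random $m$-tuple whose pointwise maximum $U$ satisfies
$$\int\Pr\big(U(\omega)<f(\omega)\big)\,d\rho(\omega)\le1/m\qquad\text{for every }f\in\mathcal G.$$

Let $u(\omega)$ be a median of $U(\omega)$. Where $f>u$, the integrand is at least $1/2$. Hence $\rho(f>u)\le2/m$ for every $f$.

Let $W$ be the union of $m$ independent copies of the tuple. At each $\omega$, the probability that $\max_Ww(\omega)<u(\omega)$ is at most $2^{-m}\le1/m$. So some realization has $\rho(\max_Ww<u)\le1/m$. This $W$ works. ∎

For integers $j\ge1$, let $n_j$ be the largest $n$ with $g(n)\le j$, or 0 if there is none.

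**Proof of Theorem 5.** Fix $j\ge1$. For $Q\in\mathcal C$ and $\omega\in\mathcal X^{n_j}$, define the *survival time*
$$T_Q(\omega)=\max\{t\le n_j:\ Q(\omega_{1:s})\ge e^{-j}\rho(\omega_{1:s})\text{ for all }s\le t\}.$$
Only finitely many distinct functions $T_Q$ occur. Apply Lemma 12 with $m=\lceil3e^{2j}\rceil$. It gives $W_j\subseteq\mathcal C$ with $|W_j|\le16e^{4j}$ and
$$\rho\big(T_P>\max_{Q\in W_j}T_Q\big)\le e^{-2j}\qquad\text{for all }P\in\mathcal C. \tag{9}$$

List the members of $W_1,W_2,\dots$, allowing repetitions, and give each member of $W_j$ the length $k=5j+3$. This is a code, because $\sum_{j\ge1}16e^{-j-3}<1$.

Fix $P\in\mathcal C$. Let $\sigma$ be the first $t\le n_j$ at which
$$T_P\ge t>\max_{Q\in W_j}T_Q\qquad\text{and}\qquad P(x_{1:t})\le e^j\rho(x_{1:t}).$$
This is a stopping time, since each event $\{T_Q\ge t\}$ depends only on $x_{1:t}$. By the second condition and (9),
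$$P(\sigma\le n_j)\le e^j\rho(\sigma\le n_j)\le e^{-j}.$$
Ville's inequality, applied to $\rho/P$, gives $P(T_P<n_j)\le e^{-j}$.

Outside these two events, consider any $n\le n_j$ with $P(x_{1:n})\le e^j\rho(x_{1:n})$. Some $Q\in W_j$ must have $T_Q\ge n$. Then $Q(x_{1:n})\ge e^{-2j}P(x_{1:n})$, and so $r_n\le7j+3$.

Summed over $j\ge\ln(4/\delta)$, the exceptional probabilities total at most $\delta$. For each $n$, take
$$j=\Big\lceil\ln^+\frac{P(x_{1:n})}{\rho(x_{1:n})}+g(n)+\ln\tfrac4\delta\Big\rceil .$$
If this is infinite there is nothing to prove. We conclude that, with probability at least $1-\delta$, for all $n$,
$$r_n\le7\Big(\ln^+\frac{P(x_{1:n})}{\rho(x_{1:n})}+g(n)+\ln\tfrac4\delta\Big)+10. \tag{10}$$

Part 2 follows from (10) and Theorem 1, each used with $\delta/2$. For part 1, combine (10) with Theorem 4, integrate the tail, and apply (1). ∎

**Proof of Corollary 6.** Let $f$ be a consistent predictor. For $m\ge1$, let $f_m$ be the source whose one-step forecasts are $(1-2^{-m})f(\cdot\mid x)+2^{-m}\,\mathrm{unif}$. The function
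$$(p,p')\mapsto\mathrm{KL}\big(p\,\|\,(1-2^{-m})p'+2^{-m}\,\mathrm{unif}\big)$$
is continuous on a product of two simplices, and it is less than $2^{1-m}$ on the diagonal. By compactness, it is at most $2^{1-m}+C_mH^2(p,p')$ for some $C_m$ depending only on $m$ and $|\mathcal X|$.

Put $\rho=\sum_m2^{-m}f_m$. The chain rule gives, for every $P\in\mathcal C$ and every $m$,
$$D_n(P\|\rho)\le m\ln2+2^{1-m}n+C_m\,o(n).$$
Hence $D_n(P\|\rho)=o(n)$. Apply Theorem 5(1) with $g(n)=\ln(1+n)$. ∎

## 7. Bayes mixtures

**Proof of Theorem 7.** Fix $j\ge1$. Let $K_0$ be the convex hull of the restrictions of members of $\mathcal C$ to $\mathcal X^{n_j}$, and let $K$ be its closure. Choose $\nu_0\in K_0$ whose support contains the supports of all members of $K_0$.

Consider the pairs $(P,n)$ with $P\in\mathcal C$, $n\le n_j$ and $D_n(P\|\rho)<\infty$. For each pair, the function
$$f_{P,n}(\nu)=\mathbb E_P\ln\frac{2\rho(x_{1:n})}{\nu(x_{1:n})+\nu_0(x_{1:n})}$$
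is finite, convex and continuous on $K$.

Let $\pi$ be a finitely supported distribution on these pairs. Define
$$\nu_\pi=\sum_{P,n}\pi(P,n)P,\qquad\mu(x)=\sum_P\pi(P,|x|)P(x),\qquad\alpha(x)=\sum_{y\succeq x}\mu(y),$$
where $y\succeq x$ means that $y$ equals or extends $x$. Then $\alpha(x)\le\nu_\pi(x)$, and $\alpha=1$ at the empty string. Also $\alpha(x)>0$ implies $\rho(x)>0$.

Let $\Phi(a,b)=a\ln(eb/a)$, with $\Phi(0,b)=0$. This function is concave and homogeneous of degree one, hence superadditive. Its derivative in $a$ is $\ln(b/a)$. We claim that
$$\sum_{y\succeq x}\mu(y)\ln\frac{\rho(y)}{\alpha(y)}\le\Phi(\alpha(x),\rho(x)).$$
This is trivial if $\alpha(x)=0$. Otherwise use induction from the leaves. By superadditivity over the children of $x$, the left side is at most
$$\mu(x)\ln\frac{\rho(x)}{\alpha(x)}+\Phi\big(\alpha(x)-\mu(x),\rho(x)\big).$$
By concavity in the first variable, this is at most $\Phi(\alpha(x),\rho(x))$, which proves the claim.

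At the empty string the bound is $\Phi(1,1)=1$. Therefore
$$\sum_{P,n}\pi(P,n)f_{P,n}(\nu_\pi)\le1+\ln2\qquad\text{for every }\pi.$$
Apply the minimax theorem to each finite set of pairs, and then use compactness of $K$. This gives $\nu^*\in K$ with $f_{P,n}(\nu^*)\le1+\ln2$ for all pairs.

Choose $\nu'\in K_0$ with $\nu'\ge\nu^*/2$ pointwise. Then $\nu_j=(\nu'+\nu_0)/2$ extends to a finite mixture of members of $\mathcal C$, and
$$D_n(P\|\nu_j)\le D_n(P\|\rho)+1+2\ln2\qquad\text{for }P\in\mathcal C,\ n\le n_j .$$

Finally put $\nu=\sum_{j\ge1}2^{-j}\nu_j$. At time $n$, use the component $j=\max\{1,\lceil g(n)\rceil\}$. The excess divergence is at most $1+(g(n)+3)\ln2\le g(n)+4$. ∎

## 8. Scope and an open question

These results concern statistical performance, not computation. The codes in Theorems 1 and 4 can be sampled from $k$ alone. The families in Theorems 5 and 7 come from minimax arguments.

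Theorem 3 shows that the square is necessary in the high-probability bound, and also in expectation under misspecification. It does not decide the case of expected loss with $P$ inside the class. There, Corollary 2 gives $O((1+k_a)^2)$ for all $a$ with one fixed code, while (8) gives $6k_a$ on average over the code. Whether one fixed code can always achieve $O(1+k_a)$ in expectation for all $a$ at once remains open.
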